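\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Pc}{\mathcal P}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{Toric rings with $q$-linear resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mori, Ohsugi, and Tsuchiya proved that an edge ring with a $q$-linear resolution, $q\ge3$, is a hypersurface. We extend their theorem to all toric rings of $(0,1)$-polytopes, to all normal and all simplicial homogeneous toric rings, and, for $q\ge200$, to every homogeneous toric ring. We also make it quantitative: a non-principal toric ideal of a graph with initial degree $q\ge3$ has a minimal first syzygy of degree at least $\lceil 3q/2\rceil$. This bound is sharp for every $q$.
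\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field. A \emph{configuration} is a finite set $\Ac=\{a_1,\ldots,a_n\}\subset\ZZ^r$ lying on a hyperplane that misses the origin. Its \emph{toric ring} is $K[\Ac]=K[x^{a_1},\ldots,x^{a_n}]=S/I_\Ac$, where $S=K[y_1,\ldots,y_n]$ is standard graded and $y_i\mapsto x^{a_i}$. The incidence vectors of the edges of a finite simple graph $G$ give the \emph{edge ring} $K[G]=S/I_G$. We study the question of which toric rings have a $q$-linear resolution.

For $q=2$ there are examples of every codimension. Ohsugi and Hibi \cite{OH} determined the edge rings among them, and \cite{HQS} contains recent work on the quadratic case. For $q\ge3$, Hibi, Matsuda, and Tsuchiya \cite{HMT} conjectured that only hypersurfaces occur among edge rings, and they proved this for $q=3$. After the chordal case \cite{NN} and the bipartite case \cite{T}, the conjecture was settled by Mori, Ohsugi, and Tsuchiya.

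\begin{Proposition}[\cite{HMT,MOT}]\label{MOT}
Let $G$ be a finite connected simple graph and $q\ge3$. If $K[G]$ has a $q$-linear resolution, then $I_G$ is principal.
\end{Proposition}

The proof in \cite{MOT} runs through the classification of tricyclic graphs. Our main theorem shows that the conclusion holds far beyond graphs.

\begin{Theorem}\label{main}
Let $\Ac$ be a configuration and $q\ge3$. Assume one of the following{\rm :}
\begin{itemize}
\item[{\rm (i)}] $\Ac\subset\{0,1\}^r${\rm ;}
\item[{\rm (ii)}] $K[\Ac]$ is normal{\rm ;}
\item[{\rm (iii)}] $\conv(\Ac)$ is a simplex{\rm ;}
\item[{\rm (iv)}] $q\ge200$.
\end{itemize}
Then $K[\Ac]$ has a $q$-linear resolution if and only if $I_\Ac$ is generated by a single binomial of degree $q$.
\end{Theorem}

Case (i) contains Proposition~\ref{MOT}, which we do not use. It also covers all uniform hypergraphs, as well as stable set, matching, cut, and matroid base polytopes. Case (iii) covers all projective monomial curves. No Cohen--Macaulay hypothesis is made in (i), (iii), or (iv). We expect the theorem to hold for every configuration and every $q\ge3$, but for $3\le q\le199$ we have not been able to remove the hypotheses on $\Ac$.

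For edge rings, we determine how badly linearity must fail.

\begin{Theorem}\label{graph}
Let $G$ be a finite simple graph with $\codim K[G]\ge2$, and suppose that the least degree of a nonzero element of $I_G$ is $q\ge3$. Then $I_G$ has a minimal first syzygy of degree at least $\lceil3q/2\rceil$. In particular,
\[
\reg K[G]\ge\lceil3q/2\rceil-2 .
\]
Both bounds are attained for every $q\ge3$.
\end{Theorem}

Since $\lceil3q/2\rceil>q+1$, it suffices in Proposition~\ref{MOT} to assume that $I_G$ is generated in degree $q$ and linearly presented.

In Section~\ref{sec:linear}, we derive necessary conditions for a toric ring to have a $q$-linear resolution. Section~\ref{sec:critical} studies the configurations that would be minimal counterexamples. Theorems~\ref{main} and~\ref{graph} are proved in Section~\ref{sec:last}.

\section{Linear resolutions and short vectors}\label{sec:linear}

We write $I=I_\Ac$, $\Pc=\conv(\Ac)$, and
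\[
d=\dim K[\Ac]=\dim\Pc+1,\qquad c=\codim K[\Ac]=n-d .
\]
The ring $K[\Ac]$ has a \emph{$q$-linear resolution} if $I\ne0$ and its Betti numbers over $S$ satisfy $\beta_{i,j}=0$ whenever $i\ge1$ and $j\ne q+i-1$. In that case $\reg K[\Ac]=q-1$. Our references for commutative algebra are \cite{BH,HH}.

The \emph{multidegree} of a monomial $y^u$ is $\sum u_ia_i$. Monomials of the same multidegree are called \emph{equivalent}, and their differences span $I$. We extend $\deg a_i=1$ linearly to $\ZZ\Ac$. An element $b\in\ZZ\Ac$ of positive degree \emph{lies over} a face $F$ of $\Pc$ if $b/\deg b\in F$. It is \emph{interior} if $b/\deg b$ is in the relative interior of $\Pc$.

Let $\Delta_b$ be the simplicial complex generated by the supports of the monomials of multidegree $b$. By \cite[Theorem 9.2]{MS},
\begin{equation}\label{betti}
\beta_{i,b}(K[\Ac])=\dim_K\widetilde H_{i-1}(\Delta_b;K).
\end{equation}
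If $b$ lies over $F$, these monomials involve only variables $y_i$ with $a_i\in F$. This gives the following result of Ohsugi, Herzog, and Hibi on combinatorial pure subrings.

\begin{Lemma}[\cite{OHH}]\label{face}
If $b$ lies over a face $F$ of $\Pc$, then $\beta_{i,b}(K[\Ac\cap F])=\beta_{i,b}(K[\Ac])$ for all $i$.
\end{Lemma}

The next lemma is the known comparison of regularity with the degree of a lattice polytope (cf.\ \cite{HKN}). It is the main tool of \cite{HMT,MOT}.

\begin{Lemma}\label{interior}
If $b\in\ZZ\Ac$ is interior, then $\reg K[\Ac]\ge d-\deg b$.
\end{Lemma}

\begin{proof}
Let $\overline R$ be the normalization of $R=K[\Ac]$. Its canonical module is spanned by the interior monomials \cite[Theorem 6.3.5]{BH}, so $H^d_{\mathfrak m}(\overline R)$ is nonzero in degree $-\deg b$. Since $\dim\overline R/R<d$, the map $H^d_{\mathfrak m}(R)\to H^d_{\mathfrak m}(\overline R)$ is surjective.
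\end{proof}

For the rest of this section, $K[\Ac]$ has a $q$-linear resolution and $D=\dim_KI_q$. The first inequality below is due to Eisenbud and Goto \cite{EG}.

\begin{Lemma}\label{gin}
We have $D\ge\binom{c+q-1}{q}$ and $\dim_KI_{q+1}\le\bigl(d+1+\frac{c-1}{q+1}\bigr)D$.
\end{Lemma}

\begin{proof}
Replacing $K$ by $\mathbb Q$ preserves the Hilbert function and, by \eqref{betti}, does not increase the Betti numbers. So let $K=\mathbb Q$. By the Bayer--Stillman theorem, the reverse lexicographic generic initial ideal of $I$ is strongly stable and generated in degree $q$. It has height $c$, so it contains $y_c^q$ and hence $(y_1,\ldots,y_c)^q$. This proves the first inequality.

Let $\max(m)$ be the largest index of a variable dividing $m$. The Eliahou--Kervaire decomposition gives $\dim_KI_{q+1}=\sum_m(d+1+c-\max(m))$, where $m$ runs over the $D$ generators of this initial ideal. On the generators of $(y_1,\ldots,y_c)^q$, the average of $c-\max(m)$ is
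\[
\binom{c+q-1}{q}^{-1}\sum_{i=1}^{c-1}\binom{i+q-1}{q}=\frac{c-1}{q+1}.
\]
On the other generators, $c-\max(m)$ is negative.
\end{proof}

Let $L=\{v\in\ZZ^n:\sum v_ia_i=0\}$. This is a saturated lattice of rank $c$, so its image $C$ in $\mathbb F_2^n$ has dimension $c$. Write $v=v^+-v^-$ for the decomposition into positive and negative parts, and put $\|v\|=\sum|v_i|$. Every nonzero $v\in L$ has $\|v\|\ge2q$, and we call $v$ \emph{short} if $\|v\|=2q$. Thus equivalent monomials of degree less than $q$ are equal, and distinct equivalent monomials of degree $q$ are coprime.

Counting shortest vectors modulo $2$ is a classical idea of Minkowski and Voronoi; see Li and Zong \cite{LZ} for the $\ell_1$-norm. Here the saturation of $L$ gives a particularly simple result.

\begin{Lemma}\label{short}
Distinct pairs $\pm v$ of short vectors have distinct nonzero images in $C$. There are at least $D$ such pairs, and hence $\binom{c+q-1}{q}<2^c$.
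\end{Lemma}

\begin{proof}
A short vector $v$ is not divisible by $2$, since otherwise $v/2\in L$ would have norm $q$. Suppose that $v\ne\pm w$ are short and congruent modulo $2$. Then $(v\pm w)/2$ are nonzero elements of $L$, so
\[
4q\le\Bigl\|\frac{v+w}2\Bigr\|+\Bigl\|\frac{v-w}2\Bigr\|
=\sum_i\max(|v_i|,|w_i|)=4q-\sum_i\min(|v_i|,|w_i|).
\]
Hence $v$ and $w$ have disjoint supports. Being congruent, they are both divisible by $2$, a contradiction. Finally, $I_q$ is spanned by the binomials $y^{v^+}-y^{v^-}$ with $v$ short, and Lemma~\ref{gin} applies.
\end{proof}

\begin{Lemma}\label{numbers}
Suppose that $c\ge2$. Then $c\ge6$ if $q=3$, and $c\ge2q+1$ if $q\ge4$. Moreover, $c\ge16$ if $q=6$, and $c>3q$ if $q\ge200$.
\end{Lemma}

\begin{proof}
The sequence $f(t)=2^{-t}\binom{t+q-1}{q}$ is log-concave, $f(2)=(q+1)/4\ge1$, and $f(c)<1$. So $f(t)\ge1$ implies $c>t$. We have $f(5)=35/32$ for $q=3$, and $f(15)=38760/32768$ for $q=6$. The number $f(2q)=\frac23\binom{3q}{q}4^{-q}$ equals $330/256$ for $q=4$ and increases with $q$. For $q\ge200$, we have $f(3q)=\frac34\binom{4q}{q}8^{-q}\ge\frac{3}{4(4q+1)}\bigl(\frac{32}{27}\bigr)^q>1$.
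\end{proof}

\section{Critical configurations}\label{sec:critical}

We call $\Ac$ \emph{critical} if $K[\Ac]$ has a $q$-linear resolution with $q\ge3$, if $c\ge2$, and if $\codim K[\Ac\cap F]\le1$ for every proper face $F$ of $\Pc$. Throughout this section $\Ac$ is critical. Every proper face $F$ then satisfies
\begin{equation}\label{small}
|\Ac\cap F|\le\dim F+2\le d .
\end{equation}

\subsection{Dimension and codimension}

\begin{Lemma}\label{dimension}
\begin{itemize}
\item[{\rm (a)}] If $v$ is short, then $|\supp v^+|\ge d-q$ and $|\supp v^-|\ge d-q$.
\item[{\rm (b)}] We have $d\le2q\le c$ and $d<c$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $b$ be the multidegree of $f_1=y^{v^+}-y^{v^-}$. Extend $f_1$ to a multihomogeneous basis $f_1,\ldots,f_D$ of $I_q$, where $D\ge2$. The Koszul syzygy of $f_1$ and $f_2$ is a combination of multihomogeneous linear syzygies, and one of these must involve $f_1$. Hence $\beta_{2,b+a_j}\ne0$ for some $j$. The toric ideal of a proper face is principal or zero, so $b+a_j$ is interior by Lemma~\ref{face}. Therefore $a_j+\sum_{i\in\supp v^+}a_i$ is interior too. Lemma~\ref{interior} gives $q-1\ge d-1-|\supp v^+|$. The same applies to $-v$.

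(b) Part (a) gives $d\le2q$. By Lemma~\ref{numbers}, it remains to exclude $q=3$ and $c=d=6$. In this case (a) shows that each short vector has six nonzero entries, all equal to $\pm1$. By Lemma~\ref{short}, at least $\binom83=56$ of the $63$ nonzero words of $C$ have weight $6$. A random $3$-dimensional subspace of $C$ contains on average at most $7\cdot7/63<1$ of the other nonzero words. So there is one whose seven nonzero words have total weight $42$. This is impossible, since each coordinate contributes $0$ or $4$ to the total weight.
\end{proof}

\begin{Lemma}\label{zeroone}
A critical configuration is not contained in $\{0,1\}^r$.
\end{Lemma}

\begin{proof}
Otherwise, a coordinate that is not constant on $\Ac$ divides $\Ac$ between two proper faces. Then $n\le2d$ by \eqref{small}, contrary to $d<c$.
\end{proof}

\subsection{Normal configurations}

The following proof adapts the Hamming bound for binary codes.

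\begin{Lemma}\label{normal}
The toric ring of a critical configuration is not normal.
\end{Lemma}

\begin{proof}
Suppose that $K[\Ac]$ is normal. For $T\subset\{1,\ldots,n\}$, let $e_T$ be its incidence vector and put $a_T=\sum_{i\in T}a_i$. Call $T$ \emph{even} if $T\ne\emptyset$ and $a_T\in2\ZZ\Ac$. In that case $|T|$ is even, and normality gives $a_T/2=\sum u_ia_i$ with $u\in\NN^n$. The vector $v=e_T-2u$ lies in $L$, its odd entries are those indexed by $T$, and $v^+\le e_T$. In particular $|T|\ge q$.

Assume that $|T|\le2(d-q)$. By Lemma~\ref{interior}, $a_T/2$ lies over a proper face $F$. The lattice of $\Ac\cap F$ contains $v$, so it has rank one, and it is generated by a short vector by Lemma~\ref{face}. As $v^+\le e_T$, we conclude that
\begin{itemize}
\item[($*$)] $v$ is short and generates the lattice of $\Ac\cap F$.
\end{itemize}
Now $v^+$ has $q$ entries equal to $1$. By Lemma~\ref{dimension}(a), $v^-$ has at least $2(d-q)-q$ such entries. Hence $|T|\ge2(d-q)$.

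Let $2k+2$ be the least even integer that is at least $\max\{q,2(d-q)\}$. Then
\[
1\le k<q\le2k+2,\qquad d\le q+k+1\le3k+3 .
\]
We have shown that every even set has at least $2k+2$ elements. So the sums $a_T$ with $|T|=k$ are distinct modulo $2\ZZ\Ac$. They all have degree $k$, whence
\begin{equation}\label{hamming}
\binom nk\le2^{d-1}.
\end{equation}
Since $n\ge2q>2k$, the left side is at least $2^k$, and so $d>k$. The sequence $\varphi(t)=2^{1-t}\binom{2t+1}{k}$ is log-concave for $t\ge k$, and $\varphi(k)>1$. Since $n\ge2d+1$, we have $\varphi(d)\le1$. Thus $\varphi(t)>1$ implies $d>t$.

\medskip
\noindent{\bf Case 1.} ($k\ge3$.)
It suffices to show $\varphi(3k+3)>1$, that is, $\binom{6k+7}{k}>2^{3k+2}$. For $k=3$ this reads $2300>2048$. Passing from $k$ to $k+1$ multiplies the left side by
\[
\frac{6k+13}{k+1}\prod_{i=8}^{12}\frac{6k+i}{5k+i}>6\Bigl(\frac{10}9\Bigr)^5>8 .
\]

\noindent{\bf Case 2.} ($k=2$.)
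Since $\varphi(8)=136/128$, we have $d=9$ and $q=6$. Lemma~\ref{numbers} gives $n\ge25$, which contradicts \eqref{hamming}.

\medskip
\noindent{\bf Case 3.} ($k=1$.)
Here $d+6\le n\le2^{d-1}$, so $(q,d)$ is $(3,5)$, $(4,5)$, or $(4,6)$. By Hochster's theorem $K[\Ac]$ is Cohen--Macaulay. Its $h$-vector is therefore given by $h_i=\binom{c+i-1}{i}$ for $0\le i<q$, and the Ehrhart polynomial of $\Pc$ with respect to $\ZZ\Ac$ is $\sum_{i<q}h_i\binom{t-i+d-1}{d-1}$. Let $U$ be the sum of the normalized volumes of the facets of $\Pc$. The coefficient of $t^{d-2}$ in the Ehrhart polynomial is $U/(2\,(d-2)!)$, so
\[
U=\sum_{i=0}^{q-1}(d-2i)\binom{c+i-1}{i}.
\]
For $(q,d)=(4,5)$ this gives $U=5+3c-\binom{c+1}3$, which is negative because $c\ge9$.

In the other two cases $d=q+2$, so ($*$) applies to each even set $T$ of size $4$. The vector $v$ has at least $q+2=d$ nonzero entries, so $F$ is a facet by \eqref{small}. Its normalized volume is at least $q$, the degree of the hypersurface $K[\Ac\cap F]$. Moreover, $F$ determines $\pm v$ and hence $T$. Thus $U\ge q\tau$, where $\tau$ is the number of even sets of size $4$.

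The $M=\binom n2$ sums $a_i+a_j$ with $i<j$ lie in the $z=2^{d-1}-1$ nonzero classes of even degree modulo $2\ZZ\Ac$. Two pairs in one class are disjoint and have even union. Each even set of size $4$ arises in three such ways. By convexity, $\tau\ge M(M-z)/(6z)$. If $(q,d)=(3,5)$, then $n\ge11$ and
\[
3\tau\ge M(M-15)/30>M>n(n-3)/2=U .
\]
If $(q,d)=(4,6)$, then $n\ge15$ and
\[
4\tau\ge n(n-1)(M-31)/93>(n-3)(n-4)=U .
\]
The last strict inequality is checked directly for $n=15,16$, and follows from $M-31>93$ for $n\ge17$. Both cases contradict $U\ge q\tau$.
\end{proof}

\subsection{Simplicial configurations}

Put $h=q-1\ge2$. A \emph{gap} is an element $g\in\ZZ\Ac\setminus\NN\Ac$ of degree $h-1$. Let $J(g)=\{j:g+a_j\in\NN\Ac\}$. For $j\in J(g)$ there is a unique monomial $w_j$ of multidegree $g+a_j$. Let $J^*(g)$ be the set of those $j\in J(g)$ for which $w_j$ is a power of a variable.

\begin{Lemma}\label{gaps}
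Let $g$ be a gap.
\begin{itemize}
\item[{\rm (a)}] Every $J\subset J(g)$ contains at least $2|J|-n$ elements of $J^*(g)$.
\item[{\rm (b)}] We have $|J(g)|\le c+1$.
\item[{\rm (c)}] If $g'\ne g$ is a gap, then $|J^*(g)\cap J^*(g')|\le1$.
\end{itemize}
\end{Lemma}

\begin{proof}
Suppose that $y_\ell$ divides $w_j$ and $w_k$, where $j\ne k$. Then $y_kw_j/y_\ell$ and $y_jw_k/y_\ell$ are equivalent of degree $h$, hence equal. So $y_j$ divides $w_j$, contrary to $g\notin\NN\Ac$. Thus the $w_j$ are pairwise coprime, and (a) follows by counting variables.

Write $w_j=y^{u_j}$, and let $e_j$ be the $j$-th unit vector. Since $\|\sum\lambda_ju_j\|=h\sum|\lambda_j|$ and $h\ge2$, the vectors $u_j-e_j$ are linearly independent. Their differences lie in $L$, which proves (b).

If $j\in J^*(g)\cap J^*(g')$, then $g+a_j=ha_\ell$ and $g'+a_j=ha_{\ell'}$ for some $\ell,\ell'$. As $I$ contains no quadrics, the nonzero difference $a_\ell-a_{\ell'}=(g-g')/h$ determines $\ell$, and hence $j$.
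\end{proof}

\begin{Lemma}\label{simplex}
The convex hull of a critical configuration is not a simplex.
\end{Lemma}

\begin{proof}
Suppose that $\Pc$ is a simplex. Let $Y$ be the set of indices of the non-vertices, so that $|Y|=c$. By \eqref{small}, each of the $d$ facets contains at most one non-vertex. Since $c>d$, some $a_j$ is interior, and Lemma~\ref{interior} gives $d\le q$. Therefore
\begin{equation}\label{cd}
c\ge2d,\qquad 2c\ge4q>3d+2 .
\end{equation}
The ring $K[\Ac]$ is a finite module of regularity $h$ over the polynomial ring in the vertex variables. It is thus generated in degrees at most $h$. So every monomial of degree $q$ is equivalent to a multiple of a vertex variable.

Fix a vertex $a_k$. Let $\lambda$ be the linear form that is $1$ at $a_k$ and $0$ at the other vertices. Put $\mu=\max_{j\in Y}\lambda(a_j)>0$ and $T=\{j\in Y:\lambda(a_j)=\mu\}$. Let $m$ be a monomial of degree $h$ in the variables indexed by $T$, and let $g_m$ be its multidegree minus $a_k$. Since $m$ is not equivalent to a multiple of $y_k$, the element $g_m$ is a gap. Clearly $k\in J(g_m)$. We claim that
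\begin{itemize}
\item[($**$)] $j\in Y$ belongs to $J(g_m)$ if $\lambda(a_j)>0$ or $\supp m=T$.
\end{itemize}
Indeed, $my_j$ is equivalent to a multiple $m'$ of a vertex variable. The two monomials are distinct, hence coprime. The value of $\lambda$ on their multidegree is $h\mu+\lambda(a_j)$. If $y_k$ does not divide $m'$, this value is at most $h\mu$, and equality requires $m'$ to involve a variable indexed by $T$. Under either hypothesis of ($**$) this is impossible, so $y_k$ divides $m'$.

Choose $Y'\subset Y$ of size $c-1$ on which $\lambda$ is positive. For $i\in T$, apply Lemma~\ref{gaps}(a) to $g_{y_i^h}$ and $Y'\cup\{k\}$. It shows that $J^*(g_{y_i^h})$ contains at least $c-d-1$ elements of $Y'$. This set also contains $k$. If $|T|\ge3$, then Lemma~\ref{gaps}(c) gives $3(c-d-1)\le c-1$, contrary to \eqref{cd}.

Hence $|T|\le2\le h$, and we can choose $m$ with support $T$. By ($**$) and Lemma~\ref{gaps}(b), $J(g_m)=Y\cup\{k\}$. By Lemma~\ref{gaps}(a), $J^*(g_m)$ contains at least $c+1-d$ elements of $Y$. Two different vertices give two different gaps of this kind. Lemma~\ref{gaps}(c) now yields $2(c+1-d)\le c+1$, again contrary to \eqref{cd}.
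\end{proof}

\subsection{Relations of large degree}

We use two counting arguments modeled on the Johnson bounds for constant weight codes. The constant $200$ has not been optimized.

\begin{Lemma}\label{large}
A critical configuration has $q<200$.
\end{Lemma}

\begin{proof}
Suppose that $q\ge200$, and put $\xi=c/q$. Lemmas~\ref{numbers} and~\ref{dimension} give $\xi\ge3$ and $n\le(\xi+2)q$. Let $B(s)$ be the number of monomials of degree $q$ that involve at most $s$ variables. Summing over all monomials of $S$, we have $\sum_mz^{|\supp m|}2^{-\deg m}=(1+z)^n$. Taking $z=q/(4n)$ gives $B(\sigma q)\le(2e^{1/4}(4\xi+8)^\sigma)^q$ for $0<\sigma<1$. By Lemma~\ref{gin}, $D\ge c^q/q!\ge(e\xi)^q/(3\sqrt q)$. Hence
\begin{equation}\label{few}
\frac{B(\sigma q)}{D}\le3\sqrt q\;\psi(\xi,\sigma)^q,
\qquad\text{where }\ \psi(\xi,\sigma)=0.95\,\frac{(4\xi+8)^\sigma}{\xi}.
\end{equation}
The function $\psi$ is decreasing in $\xi$, and
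\[
\psi(3,1/3)<0.86,\qquad\psi(7,1/2)<0.86,\qquad\psi(20,2/3)<0.95 .
\]

\noindent{\bf Case 1.} ($\xi\le20$.)
Fix a monomial order. Let $\mathcal M$ be the set of the $D$ monomials of degree $q$ in the initial ideal of $I$. For $m\in\mathcal M$, let $\overline m\ne m$ be the smallest monomial equivalent to $m$. A \emph{neighbor} of $m$ is an element of $\mathcal M$ of the form $my_j/y_i$ with $i\ne j$.

Since $d\le2n/5$, Lemma~\ref{gin} gives $\dim_KI_{q+1}\le nD/2$. So the $nD$ products $my_j$ with $m\in\mathcal M$ take at most $nD/2$ values. At least half of the pairs $(m,j)$ therefore share their product with another pair. Each such pair gives a neighbor $my_j/y_i$ of $m$, and different $j$ give different neighbors. It follows that at least $D/4$ elements of $\mathcal M$ have at least $n/3$ neighbors.

Let $m$ be one of them, with neighbors $m_1,\ldots,m_k$. The short vectors of the binomials $m_i-\overline{m_i}$ are distinct, so their mutual distances are at least $2q$. The exponent vectors of the $m_i$ have mutual distances at most $4$. Hence $\deg\gcd(\overline{m_i},\overline{m_j})\le2$ for $i\ne j$. Let $s$ be the average of $|\supp\overline{m_i}|$, and let $k_\ell$ be the number of $i$ such that $y_\ell$ divides $\overline{m_i}$. Then
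\[
\frac{(ks)^2}{n}\le\sum_\ell k_\ell^2\le ks+2k(k-1).
\]
Since $k\ge n/3$, we get $s^2\le3s+2n$ and so $s\le s_0:=\sqrt{2n}+3$. Thus $m$ has a neighbor $m'$ with $|\supp\overline{m'}|\le s_0$.

An equivalence class in degree $q$ has at most $n$ elements, and a monomial has at most $qn$ neighbors. Consequently $D/4\le qn^2B(s_0)$. Now $s_0/q\le\sqrt{\xi+2}/10+0.015$, which is less than $1/3$ for $\xi\le7$ and less than $1/2$ for $\xi\le20$. By \eqref{few} and $n\le22q$,
\[
1\le5808\,q^{7/2}\,(0.86)^q .
\]
The right side is less than $0.1$ at $q=200$ and decreases from there on, a contradiction.

\medskip
\noindent{\bf Case 2.} ($\xi>20$.)
There are $N=\binom{n+q-1}{q}$ monomials of degree $q$, and they form $E=N-D$ equivalence classes. By Lemma~\ref{gin},
\[
E\le N-\binom{c+q-1}{q}\le d\binom{n+q-2}{q-1}\le\frac{2q^2N}{n}.
\]
Call a monomial of degree $q$ \emph{wide} if it involves more than $2q/3$ variables. By \eqref{few}, the number $W$ of wide monomials is at least $N-D/2$. Let $V$ be the number of short vectors $v$ for which $y^{v^+}$ and $y^{v^-}$ are wide. This is the number of ordered pairs of distinct equivalent wide monomials, so the Cauchy--Schwarz inequality gives
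\begin{equation}\label{lower}
V\ge\frac{W(W-E)}{E}\ge\frac{ND}{4E}\ge\frac{nD}{8q^2}.
\end{equation}

Attach to such a vector the monomial $m_v=y^{v^+}\widetilde y^{\,v^-}$, of degree $2q$ in $2n$ variables $y_i,\widetilde y_i$. It has $\tau\ge2^{4q/3}$ divisors. Their numbers $\tau_0,\ldots,\tau_{2q}$ in each degree form a symmetric unimodal sequence. Grouping the divisors that differ only in one fixed variable of $m_v$ shows that $\tau_q\le\tau/2$. Hence $\tau_{q+1}\ge\tau/(4q)$. For $v\ne w$ we have
\[
2q\le\|v-w\|=4q-2\deg\gcd(m_v,m_w),
\]
so $m_v$ and $m_w$ have no common divisor of degree $q+1$. Therefore
\[
V\le4q\,2^{-4q/3}\binom{2n+q}{q+1}\le8n\,2^{-4q/3}\binom{2n+q}{q}.
\]
Combining this with \eqref{lower} and Lemma~\ref{gin}, we obtain
\[
1\le64q^2\,2^{-4q/3}\prod_{i=1}^q\frac{2n+i}{c+i-1}
\le64q^2\Bigl(\frac{2.21}{2^{4/3}}\Bigr)^q<64q^2(0.88)^q .
\]
This is false for $q\ge200$.
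\end{proof}

\section{Syzygies of toric rings and edge rings}\label{sec:last}

We first treat codimension two, using the structure theory of Peeva and Sturmfels.

\begin{Proposition}[{\cite[Proposition 4.1 and Theorem 6.1]{PS}}]\label{PS}
Let $c=2$. If $K[\Ac]$ is Cohen--Macaulay, then $I$ has at most three minimal generators. Otherwise $L$ has a basis $v,w$ such that the points $(v_i,w_i)$ meet all four open quadrants.
\end{Proposition}

The syzygies found in the next proof are the syzygy triangles of \cite{PS}.

\begin{Lemma}\label{codimtwo}
Suppose that $c=2$ and $I$ has no nonzero element of degree less than $q$. Then $\beta_{2,j}(K[\Ac])\ne0$ for some $j\ge3q/2$.
\end{Lemma}

\begin{proof}
Let $K[\Ac]$ be Cohen--Macaulay. If $I$ has two generators, their Koszul syzygy has degree at least $2q$. If it has three, then by the Hilbert--Burch theorem there are two minimal syzygies. Their degrees add up to the sum of the degrees of the generators, which is at least $3q$.

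Otherwise, take $v,w$ as in Proposition~\ref{PS} and put $u_i=\max(0,v_i,w_i)$. Suppose that $\alpha v+\gamma w\le u$ with $\alpha,\gamma\in\ZZ$. If $\alpha\ge1$, a coordinate with signs $(+,-)$ gives $\gamma\ge0$. One with signs $(+,+)$ then gives $\gamma=0$, and the former now gives $\alpha=1$. Symmetrically, $\gamma\ge1$ forces $(\alpha,\gamma)=(0,1)$. If $\alpha,\gamma\le0$, a coordinate with signs $(-,-)$ gives $\alpha=\gamma=0$.

So the equivalence class of $y^u$ is $\{y^u,y^{u-v},y^{u-w}\}$. No variable divides all three monomials. The quadrants $(-,+)$, $(+,-)$, and $(-,-)$ show that any two of them have a common variable. By the nerve theorem and \eqref{betti}, $\beta_{2,j}\ne0$ for $j=\sum u_i$. The same argument applies to $-v,-w$. The two degrees obtained add up to
\[
\sum_i\bigl(\max(0,v_i,w_i)-\min(0,v_i,w_i)\bigr)
=\frac{\|v\|+\|w\|+\|v-w\|}{2}\ge3q .\qedhere
\]
\end{proof}

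We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
A hypersurface of degree $q$ has a $q$-linear resolution. Conversely, suppose that $K[\Ac]$ has a $q$-linear resolution and $I$ is not principal. Since $I$ is prime, $c\ge2$. Let $F$ be a face of $\Pc$ that is minimal subject to $\codim K[\Ac\cap F]\ge2$. By Lemma~\ref{face}, $\Ac\cap F$ is critical, with the same $q$. Each of the conditions (i)--(iv) passes from $\Ac$ to $\Ac\cap F$. This contradicts Lemma~\ref{zeroone}, \ref{normal}, \ref{simplex}, or~\ref{large}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graph}]
Let $H$ be a minimal induced subgraph of $G$ with $\codim K[H]\ge2$. Let $t$ be its number of vertices and $\delta\ge1$ its minimum degree. The entries of a vector in the lattice of $H$ sum to zero over the edges at each vertex. So deleting a vertex of degree $\delta$ lowers the rank of the lattice by at most $\delta-1$. By minimality, $\codim K[H]\le\delta$.

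Suppose that $\delta\ge3$. Then $\delta\ge|E(H)|-t\ge t(\delta-2)/2$, which gives $t\le6$. On the other hand, $H$ has no $4$-cycle because $q\ge3$. Any two vertices thus have at most one common neighbor, so $3t\le\binom t2$ and $t\ge7$. This contradiction shows that $\codim K[H]=2$. An induced subgraph corresponds to a face of the edge polytope, so Lemmas~\ref{face} and~\ref{codimtwo} give the required syzygy. The bound on the regularity follows.

For sharpness, let $G$ consist of three internally disjoint paths of length $q$ joining two vertices. Number the edges of each path from the same end. Let $p_i$ and $p_i'$ be the products of the variables of the odd-numbered and the even-numbered edges of the $i$-th path. As $G$ is bipartite, $I_G$ is generated by the binomials of its three cycles. These are the maximal minors of
\[
\begin{pmatrix}p_1&p_2&p_3\\p_1'&p_2'&p_3'\end{pmatrix},
\]
and they have degree $q$. Since $\codim K[G]=2$, the Hilbert--Burch theorem shows that the resolution has length two and that the two rows are the minimal syzygies. Their degrees are $q+\lceil q/2\rceil$ and $q+\lfloor q/2\rfloor$. Hence both bounds are attained.
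\end{proof}

\end{document}
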